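\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\ORD}{\mathrm{ORD}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\restrict}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\title[Woodin Cardinals and Easton's Theorem]
{A Short Proof of Easton's Theorem\\ for Woodin Cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cody proved that, under $\GCH$, any Easton function can be realized by
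cofinality-preserving forcing while preserving the Woodin cardinals that are
closed under it. I give a short proof of this theorem. Generalized Sacks
forcing is replaced by Cohen forcing together with its reduced power modulo
bounded sets, and the generic for the tail of the iteration is built only over
a Skolem hull. No fusion, tuning forks, Menas functions or homogeneity of
iterations are needed.
\end{abstract}

\maketitle

\section{Introduction and Background}

Call a class function $F$ from the infinite regular cardinals to the cardinals
an \emph{Easton function} if it is nondecreasing and $\cf(F(\rho))>\rho$ for
all $\rho$. Over a model of $\GCH$, every such $F$ can be made the continuum
function on the regular cardinals \cite{Easton}. Since large cardinals reflect
the behavior of the continuum function, one wants to know which $F$ can be
realized without destroying them. Menas \cite{Menas} treated supercompact
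cardinals, and Friedman and Honzik \cite{FH} strong cardinals, in both cases
for locally definable $F$. Cody showed that Woodin cardinals require no local
definability.

\begin{theorem}[Cody]\label{main}
Assume $\GCH$ and let $F$ be an Easton function. There is a class forcing that
preserves $\ZFC$ and all cofinalities, forces $2^\rho=F(\rho)$ for every
regular $\rho$, and preserves the Woodinness of every Woodin cardinal $\delta$
with $F"\delta\subseteq\delta$.
\end{theorem}

This is Theorem 3.1 of \cite{CodyThesis} together with its Corollary 3.2; see
also \cite{Cody}. The task is to lift a strongness embedding $j$ with critical
point $\kappa$ through an iteration $\P$, and there are two obstacles.

The first is to find a generic for the image of the forcing that adds
$F(\kappa)$ subsets to $\kappa$. Following \cite{FH}, Cody adds these subsets
by a product of generalized Sacks forcing and applies the tuning fork method of
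Friedman and Thompson \cite{FT}. This calls for a Menas function and for
fusion arguments establishing cardinal preservation, closure of the target
model, distributivity and genericity. The second obstacle is to find a generic
for the tail of $j(\P_\kappa)$. Cody chooses a singular degree of strength,
constructs a condition reconciling the inverse limits of the two models, and
moves the generic onto that condition by proving the iteration almost
homogeneous.

Dimopoulos \cite{Dim} shortened the argument by observing that it suffices to
verify Woodinness for ground model functions, which dominate those added by
$\P_\delta$. I use his observation. His proof retains the Sacks forcing and the
tuning forks. It obtains the tail generic by diagonalizing against $\kappa^+$
maximal antichains. However, that tail begins with nontrivial forcing at an
inaccessible $\lambda>\kappa$ and so has at least $\lambda$ maximal
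antichains. Thus the second obstacle still requires an argument.

I remove the two obstacles as follows.
\begin{enumerate}
\item At stage $\kappa$, force with $\A=\Add(\kappa,F(\kappa))$ and also with
the reduced power $\A^\kappa/\text{bounded}$. The second factor is
${\leq}\kappa$-closed and does not disturb the continuum function. A single
density argument turns its generic into a generic for the image of $\A$
(Lemma \ref{cohen}).
\item Meet only those dense subsets of the tail that lie in a suitable Skolem
hull, formed after the initial part of the generic has been adjoined, and
collapse the hull (Lemma \ref{hull}). This lowers the strength of the
embedding, which is harmless since Woodinness supplies strength to spare.
\end{enumerate}

Both steps build on Woodin's proof that $\GCH$ can fail at a measurable
cardinal; see \cite[Section 25]{Handbook}. He forces with the ultrapower of
$\A$ by a particular measure and then alters the resulting generic by
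\emph{surgery}. The surgery below is his, in the antichain form found in
\cite[Chapter 4]{CodyThesis} and \cite{Golshani}. Cummings \cite{Cummings} and
Honzik \cite{Honzik} move the additional forcing into a preparation. Ben Shalom
\cite{BenShalom} dispenses with it for small gaps between $\kappa$ and
$2^\kappa$, and Gitik and Keshet \cite{GK} do so for larger gaps using square
sequences. The advantage of the reduced power is that it mentions no measure,
so one iteration, defined from $F$ alone, serves all the embeddings. Collapsing
a hull and meeting dense sets in $\kappa^+$ batches are also familiar devices,
used for instance in \cite[Chapter 4]{CodyThesis}. The contribution of step (2)
is the choice of hull. Apart from the reduced powers, the forcing is the usual
iteration of products between closure points of $F$, as in \cite{Menas,FH}.

The only results used without proof are textbook facts. The principal ones are
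stated in the next section.

\section{Preliminaries}

\subsection{Lifting Embeddings}

All embeddings are elementary maps between transitive models of $\ZFC$.

\begin{fact}[Silver; see {\cite[Section 9]{Handbook}}]\label{silver}
Let $j:U\to M$ be an embedding, let $G$ be $U$-generic for $\P\in U$, and let
$H$ be $M$-generic for $j(\P)$. If $j"G\subseteq H$, then $j$ extends to an
embedding $U[G]\to M[H]$ sending $G$ to $H$.
\end{fact}

The usual derived extender construction will let me work with set models.

\begin{lemma}\label{extend}
Let $\kappa$ be inaccessible, let $U$ be a set model closed under
$\kappa$-sequences, and let $k:U\to N$ have critical point $\kappa$. Then there
is an embedding $i$ of the universe into an inner model such that $i(x)=k(x)$
for all $x\subseteq V_\kappa$. In particular, $i$ has critical point $\kappa$.
\end{lemma}

\begin{proof}
Since $H_{\kappa^+}\subseteq U$, one can form the ultrapower $i$ of the
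universe by the extender derived from $k$. Its elements are classes $[v,a]$,
where $v$ is a function on $V_\kappa$ and $a\in k(V_\kappa)$. One has
$[v,a]\in[w,b]$ if and only if $(a,b)\in k(\{(x,y)\mid v(x)\in w(y)\})$, and
likewise for equality.

Countably many ordinal-valued functions on $V_\kappa$ take at most $\kappa$
values in all. So they can be replaced by functions into $\kappa^+$ without
changing any comparison between their values. The new functions lie in $U$, and
the map $[v,a]\mapsto k(v)(a)$ shows that they cannot represent a descending
sequence. Hence the ultrapower is well-founded. On functions into $V_\kappa$,
the same map is an isomorphism of $i(V_\kappa)$ onto $k(V_\kappa)$ that carries
$i(x)$ onto $k(x)$ for each $x\subseteq V_\kappa$. Both sets are transitive, so
it is the identity.
\end{proof}

\subsection{Easton Support Iterations}

Iterations take direct limits at inaccessible cardinals and inverse limits
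elsewhere. Conditions use names of minimal rank and omit trivial coordinates,
so $\P_\alpha\subseteq\P_\beta$ for $\alpha<\beta$. Sizes of posets are counted
up to equivalence of conditions. For the following, see
\cite[Lemma 15.19]{Jech}, \cite[Section 7]{Handbook} and the appendix of
\cite{Reitz}.

\begin{fact}\label{iteration}
Let $\rho$ be regular and let $\P$ be an Easton support iteration.
\begin{enumerate}
\item (Easton's Lemma) A ${\leq}\rho$-closed poset is
${\leq}\rho$-distributive in every $\rho^+$-c.c.\ extension.
\item Suppose that all stages from $\beta$ onward are forced to be
${\leq}\rho$-closed, and that every inaccessible above $\beta$ exceeds $\rho$
and $|\P_\beta|$. Then the tail of $\P$ over $\P_\beta$ is forced to be
${\leq}\rho$-closed.
\item If $\delta$ is Mahlo and $|\P_\beta|<\delta$ for all $\beta<\delta$, then
$\P_\delta$ is $\delta$-c.c.
\item If $\P$ has length $\ORD$ and has tails of arbitrarily high closure, then
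it preserves $\ZFC$.
\end{enumerate}
\end{fact}

\subsection{Woodin Cardinals}

Recall that $\delta$ is \emph{Woodin} if each $f:\delta\to\delta$ has a closure
point $\kappa<\delta$ that is the critical point of some $j:V\to M$ with
$V_{j(f)(\kappa)}\subseteq M$. For $B\subseteq V_\delta$, a cardinal
$\kappa<\delta$ is \emph{${<}\delta$-strong for $B$} if for every
$\theta\in(\kappa,\delta)$ it is the critical point of some $j:V\to M$ with
\[
j(\kappa)>\theta,\qquad V_\theta\subseteq M,\qquad
j(B)\cap V_\theta=B\cap V_\theta .
\]

\begin{fact}[Woodin; see {\cite[Theorem 26.14]{Kanamori}}]\label{woodin}
If $\delta$ is Woodin, then $\delta$ is Mahlo, and for every
$B\subseteq V_\delta$ some $\kappa<\delta$ is ${<}\delta$-strong for $B$.
\end{fact}

\subsection{The Reduced Power of Cohen Forcing}

For regular $\kappa$ and a cardinal $\lambda\geq\kappa$, I take
$\Add(\kappa,\lambda)$ to consist of the partial functions from $\lambda$ to
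$2$ of size less than $\kappa$. A function $g:\lambda\to2$ is called generic if
the conditions contained in it form a generic filter.

\begin{definition}
Let $\A=\Add(\kappa,\lambda)$. The \emph{reduced power} $\A^*$ is the set of
functions $t:\kappa\to\A$, where $t'\leq t$ means that
$t'(\alpha)\supseteq t(\alpha)$ for all sufficiently large $\alpha<\kappa$.
\end{definition}

\begin{lemma}\label{closed}
$\A^*$ is ${\leq}\kappa$-closed.
\end{lemma}

\begin{proof}
List a given chain as $\{t_\beta\mid\beta<\kappa\}$, allowing repetitions.
Choose $\alpha_\beta\in[\beta,\kappa)$ so that $t_\beta(\alpha)$ is compatible
with $t_{\beta'}(\alpha)$ whenever $\beta'<\beta$ and
$\alpha\geq\alpha_\beta$. Put
$t(\alpha)=\bigcup\{t_\beta(\alpha)\mid\alpha_\beta\leq\alpha\}$. This is a
union of fewer than $\kappa$ pairwise compatible conditions, so $t\in\A^*$, and
$t\leq t_\beta$ for all $\beta$.
\end{proof}

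\section{Proof of Theorem \ref{main}}

\subsection{The Forcing}

Let $C$ be the closed unbounded class of limit cardinals $\eta$, including
$\omega$, such that $F"\eta\subseteq\eta$. For $\eta\in C$, let $\bar\eta$ be
the next element of $C$. It has cofinality $\omega$, so every inaccessible
member of $C$ is a limit point of $C$.

Let $\P$ be the Easton support iteration of length $\ORD$ that is trivial at
stages outside $C$, and at stage $\eta\in C$ forces with the Easton support
product
\[
\Q_\eta=\prod\{\R_\rho\mid \eta\leq\rho<\bar\eta,\ \rho\text{ regular}\},
\]
computed in $V^{\P_\eta}$. Here $\R_\rho=\Add(\rho,F(\rho))$, except that for
inaccessible $\eta$,
\[
\R_{\eta^+}=\Add(\eta^+,F(\eta^+))\times\Add(\eta,F(\eta))^* .
\]
By Lemma \ref{closed}, each $\R_\rho$ is ${<}\rho$-closed. If $\eta\in C$ is
inaccessible, then $\P_\eta$ is a subset of $V_\eta$ that is defined in
$(V_\eta,\in,F\restrict\eta)$.

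Let $G$ be $V$-generic for $\P$, and write $G_\eta=G\cap\P_\eta$. For
inaccessible $\eta\in C$, let $g_\eta$ be the generic function added by
$\R_\eta$. From now on $V_\alpha$ and $V[G]_\alpha$ denote the rank initial
segments of $V$ and $V[G]$, respectively. The next lemma is the usual Easton
calculation, included to show that the reduced powers do not affect it.

\begin{lemma}\label{arithmetic}
$\P$ preserves $\ZFC$ and cofinalities, and forces $2^\rho=F(\rho)$ for all
regular $\rho$. If $\eta\in C$ is inaccessible, then it remains so, every
$\eta$-sequence of ordinals in $V[G]$ lies in $V[G_\eta][g_\eta]$, and every
element of $V[G]_\eta$ has a $\P_\eta$-name in $V_\eta$.
\end{lemma}

\begin{proof}
Call $\eta\in C$ \emph{good} if $|\P_\eta|\leq\rho$ for all regular
$\rho\geq\eta$, and $\P_\eta$ preserves cofinalities, keeps $\eta$ a strong
limit, and preserves $\GCH$ at all cardinals ${\geq}\eta$. Trivially $\omega$
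is good. Let $\zeta$ be an uncountable member of $C$, or $\ORD$, and assume
that all members of $C$ below $\zeta$ are good.

Fix a regular $\rho<\zeta$ and the $\eta\in C$ with $\eta\leq\rho<\bar\eta$.
In $V[G_\eta]$ one has $\rho^{<\rho}=\rho$ and $F(\rho)^\rho=F(\rho)$. Split
$\Q_\eta$ by coordinates as $\Q^{\leq\rho}\times\Q^{>\rho}$. A condition in
$\Q^{\leq\rho}$ amounts to a $2$-valued partial function of size less than
$\rho$ on a fixed set of size $F(\rho)$, and conditions that agree on their
common domain are compatible. (The reduced power occurs only when $\rho>\eta$,
and its condition $t$ is read as the function
$(\alpha,x)\mapsto t(\alpha)(x)$, of size at most $\eta$.) By the
$\Delta$-system lemma and a count of nice names, $\Q^{\leq\rho}$ is
$\rho^+$-c.c., has size $F(\rho)$, and forces $2^\rho=F(\rho)$.

The factor $\Q^{>\rho}$ is ${\leq}\rho$-closed. Also
$\P_{\bar\eta}=\P_{\eta+1}$ has size at most $\bar\eta^+$, so the tail after
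stage $\eta$ is ${\leq}\rho$-closed by Fact \ref{iteration}(2). Easton's Lemma
now gives:
\begin{itemize}
\item[$(*)$] Every $\rho$-sequence of ordinals added by $\P_\zeta$ is added by
the $\rho^+$-c.c.\ forcing $\P_\eta*\dot\Q^{\leq\rho}$.
\end{itemize}

If $\zeta\in C$, the bounds $|\P_{\eta+1}|\leq\bar\eta^+$ give
$|\P_\zeta|\leq\zeta^+$, and $|\P_\zeta|\leq\zeta$ when $\zeta$ is
inaccessible. Thus for every regular $\rho$, below $\zeta$ or not, each
$\rho$-sequence of ordinals added by $\P_\zeta$ lies in a $\rho^+$-c.c.\
extension. No larger regular cardinal can therefore acquire cofinality $\rho$,
and $\P_\zeta$ preserves cofinalities. By $(*)$ it forces $2^\rho=F(\rho)$ for
regular $\rho<\zeta$.

In particular, if $\zeta\in C$ then $\zeta$ remains a strong limit. Counting
names gives $\GCH$ from $\zeta$ onward, except at $\zeta$ itself when $\zeta$
is singular. In that case $2^\zeta=\zeta^{\cf(\zeta)}=\zeta^+$, since by $(*)$
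all $\cf(\zeta)$-sequences of ordinals are added by a forcing of size less than
$\zeta$. So $\zeta$ is good, and the induction continues. The case
$\zeta=\ORD$, with Fact \ref{iteration}(4), proves the first assertion.

It follows that an inaccessible $\eta\in C$ remains inaccessible. The claim
about $\eta$-sequences is $(*)$ for $\rho=\eta$. Finally, an element of
$V[G]_\eta$ is coded by a bounded subset of $\eta$. By $(*)$ it is added by an
initial segment of $\P$ belonging to $V_\eta$, and so it has a name in
$V_\eta$.
\end{proof}

\subsection{Choosing the Embedding}

Let $\delta\in C$ be Woodin in $V$, and let $f:\delta\to\delta$ belong to
$V[G]$. I claim that there are $b:\delta\to\delta$ in $V$ and $\kappa<\delta$
such that $f(\alpha)\leq b(\alpha)$ for all $\alpha<\kappa$, and such that, in
$V$, $\kappa$ is ${<}\delta$-strong for the disjoint union of
$F\restrict\delta$ and $b$.

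By Lemma \ref{arithmetic}, $f$ has an $\R_\delta$-name $\dot f$ in
$V[G_\delta]$, which may be assumed to name a function from $\delta$ to
$\delta$. Work in $V[G_\delta]$. Below any condition, use ${<}\delta$-closure
to find a descending sequence $\langle p_\alpha\mid\alpha<\delta\rangle$ in
which $p_\alpha$ decides $\dot f(\alpha)$. Since $\P_\delta$ is $\delta$-c.c.,
the decided values are bounded pointwise by some $b:\delta\to\delta$ in $V$.
Fact \ref{woodin} provides $\kappa$ for this $b$, and $p_\kappa$ forces that
$b$ and $\kappa$ are as claimed. The claim follows by density.

As $\delta$ is Mahlo, there are inaccessible $\gamma,\theta\in C$ with
\[
\max(\kappa,b(\kappa))<\gamma<\theta<\delta
\quad\text{and}\quad b"\theta\subseteq\theta .
\]
In $V$, take an embedding $j$ witnessing the strength of $\kappa$ at $\theta$.
Then $j(b)$ and $j(F\restrict\delta)$ agree with $b$ and $F$ below $\theta$.
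For $\alpha<\kappa$ one has $j(b(\alpha))=b(\alpha)<\theta<j(\kappa)$, and so
$b(\alpha)<\kappa$. The same applies to $F$. Hence $f"\kappa\subseteq\kappa$,
and $\kappa$ is an inaccessible member of $C$.

Only the restriction $j:V_\theta\to M$, where $M=j(V_\theta)$, will be used.
Since $V_\theta\subseteq M$ and $j(F\restrict\kappa)$ agrees with $F$ below
$\theta$, the iterations $j(\P_\kappa)$ and $\P$ agree below $\theta$. So in
$M$,
\[
j(\P_\kappa)\cong\P_{\gamma+1}*\dot\T ,
\]
where the tail $\dot\T$ is forced to be a ${\leq}\gamma$-closed poset whose
conditions lie in $j(V_\kappa)$. Put $H=G_{\gamma+1}$, which is $M$-generic,
and $\T=\dot\T^H$.

\subsection{Lifting Through $G_\kappa$}

\begin{lemma}\label{hull}
In $V[G]$ there is an embedding $k:V_\theta[G_\kappa]\to N$, with critical
point $\kappa$ and $k(\kappa)>\gamma$, such that
\begin{enumerate}
\item $V[G]_\gamma\subseteq N$ and $k(b\restrict\kappa)(\kappa)=b(\kappa)$;
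\item every element of $N$ has the form $k(v)(\gamma,\xi)$, where $\xi<\gamma$
and $v\in V_\theta[G_\kappa]$ is a function on $\kappa\times\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Begin in $V$, and let
\[
X=\{j(u)(\gamma,\xi)\mid u:\kappa\times\kappa\to V_\theta,\ \xi<\gamma\}.
\]
Since $\gamma$ is closed under ordinal pairing, the Tarski--Vaught test gives
$X\prec M$. The set $X$ includes $\ran(j)$ and $\gamma+1$. It therefore
includes $V_\gamma$, which has size $\gamma$ in $M$. It is also closed under
$\kappa$-sequences in $V$, because
$\langle j(u_\alpha)(\gamma,\xi_\alpha)\mid\alpha<\kappa\rangle$ is definable
in $M$ from $j(\langle u_\alpha\mid\alpha<\kappa\rangle)$, $\gamma$ and
$\langle\xi_\alpha\mid\alpha<\kappa\rangle\in V_\gamma$.

Using $2^\kappa=\kappa^+$, list the functions from $\kappa\times\kappa$ to
$V_{\kappa+1}$ as $\langle w_\beta\mid\beta<\kappa^+\rangle$. Let
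$\mathcal D_\beta$ consist of those $j(w_\beta)(\gamma,\xi)$, for $\xi<\gamma$,
that are $\P_{\gamma+1}$-names forced to be dense open subsets of $\dot\T$.
Then $\mathcal D_\beta\in X$, and it has size at most $\gamma$ in $M$.
Recursively choose names $\dot q_\beta\in X$ for conditions in $\dot\T$, so
that $\dot q_\beta$ is forced to extend all the earlier ones and to lie in
every member of $\mathcal D_\beta$. This is possible: the sequence of earlier
choices is in $X$, a suitable name exists in $M$ by ${\leq}\gamma$-closure, and
hence one exists in $X$.

Now pass to $V[G]$, and let
\[
Y=\{\tau^H\mid\tau\in X\text{ is a $\P_{\gamma+1}$-name}\}.
\]
By the maximum principle, each existential statement about names in $X$ has a
witnessing name in $M$, and hence in $X$. This holds also in the forcing
language with a predicate for the ground model, so
$(Y,\in,Y\cap M)\prec(M[H],\in,M)$. Clearly $X\cup\{H\}\subseteq Y$, and
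$V[G]_\gamma\subseteq Y$ by Lemma \ref{arithmetic}.

Suppose $D\in Y$ is a dense open subset of $\T$. It has a name in $X$ that is
forced to be dense open. Passing to a nice name, one may assume that the name
is a subset of $j(V_\kappa)$, that is, an element of $j(V_{\kappa+1})$. It then
belongs to some $\mathcal D_\beta$. Thus the descending sequence of conditions
$q_\beta=\dot q_\beta^H\in Y$ meets every such $D$.

Let $\pi$ be the transitive collapse of $Y$. It fixes $\gamma$ and each element
of $V[G]_\gamma$. By elementarity its range is $M'[H']$, where
$M'=\pi"(Y\cap M)$ and $H'=\pi(H)$ is $M'$-generic for $\pi(\P_{\gamma+1})$. By
the previous paragraph, the conditions $\pi(q_\beta)$ generate an
$M'[H']$-generic filter $I$ on $\pi(\T)$.

The map $\pi\circ j:V_\theta\to M'$ is elementary, has critical point $\kappa$,
and sends $\kappa$ above $\gamma$. For $p\in G_\kappa$ one has
$\pi(j(p))=\pi(p)\in H'$. By Fact \ref{silver}, $\pi\circ j$ extends to
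\[
k:V_\theta[G_\kappa]\to N=M'[H'][I],\qquad k(G_\kappa)=H'*I .
\]
Clause (1) holds because $\pi$ fixes the elements of $V[G]_\gamma$, among them
the pair $(\kappa,b(\kappa))\in j(b\restrict\kappa)$. For (2), each element of
$N$ has the form $(\tau^{H'})^I$, where
$\tau=\pi(j(u)(\gamma,\xi))=k(u)(\gamma,\xi)$ for some $u$ and $\xi$. The
filters $H'$ and $I$ are the two parts of $k(G_\kappa)$, cut after stage
$\gamma$. So it suffices to let $v(\alpha,\nu)$ be the result of evaluating
$u(\alpha,\nu)$ successively by the two parts of $G_\kappa$, cut after stage
$\alpha$.
\end{proof}

\subsection{Lifting Through $\Add(\kappa,F(\kappa))$}

Write $U=V_\theta[G_\kappa]$, $\lambda=F(\kappa)$,
$\A=\Add(\kappa,\lambda)^U$ and $g=g_\kappa$. Besides $g$, stage $\kappa$ of
the iteration adds a $U$-generic filter $K$ on $\A^*$.

\begin{lemma}\label{cohen}
In $V[G]$, the embedding $k:U\to N$ extends to $U[g]$.
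\end{lemma}

\begin{proof}
First I show that $\{k(t)(\gamma)\mid t\in K\}$ generates an $N$-generic filter
on $k(\A)$. If $t'\leq t$ in $\A^*$, then
$k(t')(\gamma)\supseteq k(t)(\gamma)$, since $\kappa\leq\gamma<k(\kappa)$. So
the set is directed. Let $D=k(v)(\gamma,\xi)$ be a dense open subset of
$k(\A)$, represented as in Lemma \ref{hull}(2). One may assume that every value
of $v$ is a dense open subset of $\A$. As $\A$ is ${<}\kappa$-closed in $U$,
\[
\Big\{t\in\A^*\ \Big|\ t(\alpha)\in\bigcap_{\nu<\alpha}v(\alpha,\nu)
\text{ whenever }0<\alpha<\kappa\Big\}
\]
is dense in $\A^*$. For $t\in K$ in this set, $k(t)(\gamma)\in D$ by
elementarity.

Let $h:k(\lambda)\to2$ be the resulting $N$-generic function. Now perform
Woodin's surgery: define $h^*(k(x))=g(x)$ for $x<\lambda$, and let $h^*$ agree
with $h$ outside $k"\lambda$. If $p\in\A$ and $p\subseteq g$, then
$k(p)=k"p\subseteq h^*$. By Fact \ref{silver}, it remains to see that $h^*$ is
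$N$-generic.

Let $Z=k(v)(\gamma,\xi)$ be a maximal antichain of $k(\A)$, where every value
of $v$ is a maximal antichain of $\A$. By the $\kappa^+$-c.c., there is
$e:\kappa\to\lambda$ in $U$ whose range $s$ includes the domain of every
condition in every value of $v$. So all members of $Z$ have domain contained in
$k(s)$. On $k(s)$, the functions $h$ and $h^*$ can differ only within $k"s$,
and
\[
m=h^*\restrict k"s=\{(k(e)(\alpha),g(e(\alpha)))\mid\alpha<\kappa\}.
\]
Since $g\circ e\in V[G]_\gamma\subseteq N$, the function $m$ belongs to $N$,
where it has size at most $\kappa$. So $m$ is a condition in $k(\A)$, and by
genericity $h\restrict\dom(m)$ is one too. Flipping the coordinates at which
these two conditions differ is an automorphism of $k(\A)$ in $N$. It carries
$h$ to an $N$-generic function that agrees with $h^*$ on $k(s)$. That function
extends a member of $Z$, and hence so does $h^*$.
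\end{proof}

\subsection{Verifying That $\delta$ Is Woodin}

By Lemma \ref{arithmetic}, in $V[G]$ the cardinal $\kappa$ is inaccessible and
the model $U[g]=V[G_\kappa][g]_\theta$ is closed under $\kappa$-sequences.
Apply Lemma \ref{extend} in $V[G]$ to $k:U[g]\to N[h^*]$. This yields an
embedding $i:V[G]\to W$ with critical point $\kappa$ that agrees with $k$ on
subsets of $V[G]_\kappa$. By Lemma \ref{hull}(1) and $\gamma<k(\kappa)$,
\[
V[G]_\gamma\subseteq k(V[G]_\kappa)=i(V[G]_\kappa)\subseteq W .
\]
Since $b$ bounds $f$ below $\kappa$,
\[
i(f)(\kappa)\leq i(b\restrict\kappa)(\kappa)
=k(b\restrict\kappa)(\kappa)=b(\kappa)<\gamma .
\]
Thus $V[G]_{i(f)(\kappa)}\subseteq W$, and $f"\kappa\subseteq\kappa$ was shown
above. As $f$ was arbitrary, $\delta$ is Woodin in $V[G]$. Together with Lemma
\ref{arithmetic}, this proves Theorem \ref{main}.\qed

\begin{thebibliography}{99}

\bibitem{BenShalom} Y. Ben Shalom, \emph{On the Woodin construction of failure
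of GCH at a measurable cardinal}, arXiv:1706.08143.

\bibitem{CodyThesis} B. Cody, \emph{Some results on large cardinals and the
continuum function}, Ph.D. dissertation, City University of New York, 2012,
arXiv:1209.1136.

\bibitem{Cody} B. Cody, \emph{Easton's theorem in the presence of Woodin
cardinals}, Arch. Math. Logic 52 (2013), 569--591.

\bibitem{Cummings} J. Cummings, \emph{A model in which GCH holds at successors
but fails at limits}, Trans. Amer. Math. Soc. 329 (1992), 1--39.

\bibitem{Handbook} J. Cummings, \emph{Iterated forcing and elementary
embeddings}, in Handbook of Set Theory, Springer, 2010, 775--883.

\bibitem{Dim} S. Dimopoulos, \emph{Woodin cardinals and forcing},
arXiv:1711.02962.

\bibitem{Easton} W. B. Easton, \emph{Powers of regular cardinals}, Ann. Math.
Logic 1 (1970), 139--178.

\bibitem{FH} S.-D. Friedman and R. Honzik, \emph{Easton's theorem and large
cardinals}, Ann. Pure Appl. Logic 154 (2008), 191--208.

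\bibitem{FT} S.-D. Friedman and K. Thompson, \emph{Perfect trees and elementary
embeddings}, J. Symbolic Logic 73 (2008), 906--918.

\bibitem{GK} M. Gitik and O. Keshet, \emph{Building generics over ultrapowers
by extenders}, arXiv:2612.42773.

\bibitem{Golshani} M. Golshani, \emph{Woodin's surgery method},
arXiv:1501.02564.

\bibitem{Honzik} R. Honzik, \emph{A Laver-like indestructibility for
hypermeasurable cardinals}, Arch. Math. Logic 58 (2019), 275--287.

\bibitem{Jech} T. Jech, \emph{Set Theory}, third millennium edition, Springer,
2003.

\bibitem{Kanamori} A. Kanamori, \emph{The Higher Infinite}, second edition,
Springer, 2003.

\bibitem{Menas} T. K. Menas, \emph{Consistency results concerning
supercompactness}, Trans. Amer. Math. Soc. 223 (1976), 61--91.

\bibitem{Reitz} J. Reitz, \emph{The Ground Axiom}, Ph.D. dissertation, City
University of New York, 2006.

\end{thebibliography}

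\end{document}
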